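\documentclass[a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\ds}{\,\mathrm{d}S}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\title[On the complete splitting of Neumann eigenvalues]{On the complete splitting of Neumann eigenvalues\\ in perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the branches that issue from a multiple eigenvalue of the Neumann Laplacian on a Lipschitz domain when a small hole is opened at an interior point. In the plane we prove that all branches are simple, for every multiplicity and every shape of the hole, provided the point avoids the zero set of a nontrivial analytic function. In dimension $N\ge3$ this can fail. There we show that at least one branch is simple for every shape, which is optimal, and that all branches are simple for a generic smooth shape. The proofs rely on an asymptotic formula which, at a generic point, gives the leading term of each branch. The planar result also holds under Dirichlet conditions.
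\end{abstract}

\maketitle

\section{Introduction}

\noindent
Multiple eigenvalues of elliptic operators are expected to be unstable. For smooth deformations of a domain or of the coefficients, this has been a theorem since the work of Micheletti \cite{Mic} and Uhlenbeck \cite{Uhl}, where the perturbation ranges over an infinite-dimensional space. The excision of a small hole of prescribed shape offers much less freedom, since only the position and the size of the hole can be chosen. This paper is concerned with how much of the multiplicity such a perturbation destroys.

The stability of the spectrum under the removal of small holes goes back to Rauch and Taylor \cite{RT}. For Neumann conditions, expansions of simple eigenvalues can be found in \cite{Oza,MNP,FLO25}. The splitting of multiple Neumann eigenvalues was taken up by Felli, Liverani and Ognibene \cite{FLO26}. They proved that, if the hole is a \emph{ball} whose center lies outside a closed set of dimension at most $N-1$, then the $m$ branches issuing from an eigenvalue of multiplicity $m\geq2$ are \emph{not all equal}. This yields simple branches when $m=2$. For other shapes, and for the separation of a triple eigenvalue into three branches, they gave numerical evidence.

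For Dirichlet conditions, one branch detaches from the others at a generic point by a result of Flucher \cite{Flu}; see \cite{FRS} for a fractional counterpart. Abatangelo, L\'ena and Musolino \cite{ALM22,ALM26} found the leading term of every branch in smooth planar domains. Branches with the same rate may still coincide. Abatangelo, Grossi and Li \cite{AGL} gave a criterion that excludes this for spherical holes, and asked whether moving the center makes all branches simple. They observed that the answer is negative for the three-dimensional ball, and left open for which domains it is positive.

We show that in the plane the answer is always positive, under either boundary condition and for any shape of the hole. In higher dimension we find the optimal statement that holds for all shapes in the Neumann problem, and we prove that the obstruction disappears for generic shapes.

\subsection{Main Results}
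Let $\Omega\subset\R^N$, $N\ge2$, be a bounded connected open Lipschitz set. As in \cite{FLO26}, the model hole is a nonempty open Lipschitz set $\Sigma$ such that, for some $r_0>0$,
\begin{equation}\label{eq:adm}
\overline\Sigma\subset B_{r_0}\quad\text{and}\quad B_{r_0}\setminus\overline\Sigma\ \text{ is connected}.
\end{equation}
For $x_0\in\Omega$ and small $\e>0$ we put $\Sigma_\e=x_0+\e\Sigma$ and $\Omega_\e=\Omega\setminus\overline{\Sigma_\e}$. Let $1=\lambda_0<\lambda_1\le\cdots$ be the eigenvalues of
\[
-\Delta\varphi+\varphi=\lambda\varphi\ \text{ in }\Omega,\qquad \partial_\nu\varphi=0\ \text{ on }\partial\Omega,
\]
and let $\lambda_j^\e$ be those of the same problem in $\Omega_\e$. It is known (see \cite{RT,FLO26}) that
\begin{equation}\label{eq:conv}
\lambda_j^\e\to\lambda_j\quad\text{as }\e\to0,\ \text{ for every }j.
\end{equation}
We fix an eigenvalue of multiplicity $m\ge2$,
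\[
\lambda_{n-1}<\lambda_n=\dots=\lambda_{n+m-1}<\lambda_{n+m},
\]
denote its eigenspace by $E$, and set $\mu=\lambda_n-1>0$. The eigenvalues $\lambda_n^\e,\dots,\lambda_{n+m-1}^\e$ are its \emph{branches}. We say that $\lambda_n$ \emph{splits completely at $x_0$} if all of them are simple for every sufficiently small $\e>0$.

We call a subset of $\Omega$ \emph{thin} if it is the zero set of a real-analytic function on $\Omega$ that is not identically zero. A thin set is relatively closed and has Hausdorff dimension at most $N-1$, see \cite{Mit}.

\begin{theorem}\label{thm:plane}
Let $N=2$, let $\Sigma$ satisfy \eqref{eq:adm}, and let $m\ge2$ be arbitrary. There is a thin set $\Gamma$ such that $\lambda_n$ splits completely at every $x_0\in\Omega\setminus\Gamma$. If $m\ge3$, then at these points
\begin{align*}
\lambda_{n+i-1}^\e&=\lambda_n-(c_i+o(1))\,\e^{2\lceil i/2\rceil},\qquad i=1,\dots,m-1,\\
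\lambda_{n+m-1}^\e&=\lambda_n+(c_m+o(1))\,\e^{2},
\end{align*}
where all $c_i$ are positive and $c_{2k-1}>c_{2k}$ whenever $2k\le m-1$.
\end{theorem}

Arbitrarily large multiplicities occur already for the square. In any dimension we have the following result.

\begin{theorem}\label{thm:one}
Let $N\ge2$ and let $\Sigma$ satisfy \eqref{eq:adm}. There is a thin set $\Gamma$ such that, for every $x_0\in\Omega\setminus\Gamma$, at least one branch is simple for all sufficiently small $\e$. In particular, every branch has multiplicity less than $m$, and double eigenvalues split completely.
\end{theorem}

This extends \cite[Theorem 1.1]{FLO26} from balls to all shapes, and for $m\ge4$ its conclusion is stronger even for balls. For $N\geq3$ one cannot guarantee a second simple branch, see Remark \ref{rem:ball}. Complete splitting is nevertheless restored by an arbitrarily small change of shape. Let $\mathcal U$ be the set of smooth vector fields $X$ on $\R^N$ that vanish outside $B_{r_0}$ and satisfy $\|DX\|_\infty<1$, with the $C^\infty$ topology. For $X\in\mathcal U$ the set $\Sigma^X=(\mathrm{id}+X)(\Sigma)$ again satisfies \eqref{eq:adm}.

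\begin{theorem}\label{thm:shape}
Let $N\ge3$ and let $\Sigma$ be a $C^\infty$ set satisfying \eqref{eq:adm}. There is an open dense set $\mathcal G\subset\mathcal U$ such that, for the model hole $\Sigma^X$ with $X\in\mathcal G$, the eigenvalue $\lambda_n$ splits completely at every point outside a thin set.
\end{theorem}

Taking countable unions of thin sets and countable intersections of the sets $\mathcal G$, we can treat all eigenvalues at once.

\begin{corollary}
Let either $N=2$ and the model hole be any set satisfying \eqref{eq:adm}, or $N\ge3$ and the model hole be $\Sigma^X$, with $\Sigma$ smooth and $X$ in a suitable residual subset of $\mathcal U$. Then, for every $x_0\in\Omega$ outside a set of Hausdorff dimension at most $N-1$ and for every $L$, the eigenvalues $\lambda_0^\e,\dots,\lambda_L^\e$ are simple provided $\e$ is small enough, depending on $x_0$ and $L$.
\end{corollary}

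\subsection{Strategy of Proof}
The first order term in the expansion of the branches is governed by a form of rank at most $N+1$, so it cannot separate a large number of them. We need the leading term of each branch.

Let $\cP_k$ be the space of homogeneous harmonic polynomials of degree $k$, and let $\cP=\bigoplus_{k\ge1}\cP_k$. For $P\in\cP$, let $U_P$ be the finite energy harmonic function in $\R^N\setminus\overline\Sigma$ with $\partial_\nu U_P=\partial_\nu P$ on $\partial\Sigma$ (see Section \ref{sec:prel}). The scalar product
\[
M(P,Q)=\int_\Sigma\nabla P\cdot\nabla Q+\int_{\R^N\setminus\Sigma}\nabla U_P\cdot\nabla U_Q
\]
on $\cP$ encodes the generalized polarization tensors of $\Sigma$, see \cite{AK}.

For $x\in\Omega$ and $\varphi\in E$, let $T_k^x\varphi$ be the homogeneous term of degree $k$ in the Taylor series of $y\mapsto\varphi(x+y)$. Following the order decomposition of \cite{ALM22}, we set $F_{-1}=E$ and
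\[
F_k(x)=\{\varphi\in E:T_0^x\varphi=\dots=T_k^x\varphi=0\},\qquad E_k(x)=F_{k-1}(x)\ominus F_k(x)\qquad(k\ge0),
\]
where $\ominus$ denotes the orthogonal complement in $L^2(\Omega)$. A Neumann hole sees the orders $0$ and $1$ at the same scale. We therefore put
\[
V_1=E_0\oplus E_1,\qquad V_k=E_k\quad(k\ge2).
\]
By analyticity, $E$ is the orthogonal sum of finitely many $V_k$. We define $P_\varphi=T_k^x\varphi$ for $\varphi\in V_k$ and extend linearly to $E$. The equation $\Delta\varphi=-\mu\varphi$ shows that $P_\varphi\in\cP$, and by construction
\begin{equation}\label{eq:inj}
E\ni\varphi\mapsto(\varphi(x),P_\varphi)\in\R\times\cP\quad\text{is injective}.
\end{equation}
We consider two forms on $E$:
\begin{align*}
\cL_x(\varphi,\psi)&=M(T_1^x\varphi,T_1^x\psi)-\mu|\Sigma|\,\varphi(x)\psi(x),\\
\cM_x(\varphi,\psi)&=M(P_\varphi,P_\psi)-\mu|\Sigma|\,\varphi(x)\psi(x).
\end{align*}
They agree on $V_1$, and $F_1(x)$ lies in the kernel of $\cL_x$. We call $x$ \emph{nondegenerate} if $\cM_x$ is nondegenerate on $V_{\le k}=V_1\oplus\dots\oplus V_k$ for every $k$. In that case, for each $\varphi\in V_k$ there is a unique $\hat\varphi\in\varphi+V_{<k}$ that is $\cM_x$-orthogonal to $V_{<k}$, and the Schur complement
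\[
S_k(\varphi,\psi)=\cM_x(\hat\varphi,\hat\psi),\qquad \varphi,\psi\in V_k,
\]
is a nondegenerate form on $V_k$.

\begin{theorem}\label{thm:asy}
Let $N\ge2$, let $\Sigma$ satisfy \eqref{eq:adm}, and let $x_0\in\Omega$.
\begin{enumerate}
\item[(i)] If $\ell_1\ge\dots\ge\ell_m$ are the eigenvalues of $\cL_{x_0}$, then $\lambda_{n+i-1}^\e=\lambda_n-\ell_i\e^N+o(\e^N)$ for $i=1,\dots,m$.
\item[(ii)] If $x_0$ is nondegenerate and $\sigma_{k,j}$ are the eigenvalues of $S_k$, then the branches are, up to their order,
\[
\lambda_n-(\sigma_{k,j}+o(1))\,\e^{N+2k-2},\qquad k\ge1,\quad j=1,\dots,\dim V_k.
\]
\end{enumerate}
\end{theorem}

For $N\ge3$, and for planar disks, part (i) is proved in \cite{FLO26}; see also \cite[Section 4.1]{HLWZ} for smooth holes in manifolds. Part (ii) is a Neumann counterpart of \cite{ALM26}. The reduction to finite dimension and the triangular factorization in its proof are used there too, and the former goes back to \cite{CdV}.

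The main task is to show that the $S_k$ have simple eigenvalues. By analyticity it suffices to find one good point for each $k$. In the plane we find it close to $\partial\Omega$: the boundary condition forces the two eigenfunctions of order $k$ to have Taylor coefficients of very different sizes. (The fact that planar eigenfunctions are separated by their vanishing orders at a boundary point also lies behind the splitting result of Gadyl'shin \cite{Gad} for a small clamped boundary arc.) For Theorem \ref{thm:shape} we combine a Hadamard formula, in the spirit of \cite{Mic}, with Sard's theorem on $\partial\Sigma$.

\subsection{Notation}
\begin{itemize}
\item Eigenvalues of forms on subspaces of $E$ are taken with respect to the scalar product of $L^2(\Omega)$, unless otherwise stated.
\item On $\partial\Sigma$, the unit normal $\nu$ points into $\Sigma$.
\item $|P|$ is any fixed norm on $\cP_k$, and $\cP_{<k}=\cP_1\oplus\dots\oplus\cP_{k-1}$.
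\end{itemize}

\subsection*{Outline of the paper}
Section \ref{sec:prel} contains a blow-up analysis valid for all $N\ge2$, from which Theorem \ref{thm:asy} is derived in Section \ref{sec:asy}. Section \ref{sec:one} deals with the dependence on the center and proves Theorem \ref{thm:one}. Theorems \ref{thm:plane} and \ref{thm:shape} are proved in Sections \ref{sec:plane} and \ref{sec:shape}. Appendix \ref{sec:dir} treats the planar Dirichlet problem.

\section{Preliminaries}\label{sec:prel}

\noindent
The functions in $E$ are real-analytic and bounded in $\Omega$; for boundedness see \cite{Win}. By \eqref{eq:adm}, every $u\in H^1(\Omega_\e)$ has an extension $\tilde u\in H^1(\Omega)$ with $\|\tilde u\|_{H^1(\Omega)}\le C\|u\|_{H^1(\Omega_\e)}$, where $C$ is independent of small $\e$; see \cite{SW,FLO26}.

Let $\mathcal D$ be the space of functions $v$ that belong to $H^1(B_R\setminus\overline\Sigma)$ for all $R$ and satisfy $\nabla v\in L^2(\R^N\setminus\Sigma)$, modulo constants. It is a Hilbert space with norm $\|\nabla v\|_{L^2}$. Functions with bounded support are dense in it. Indeed, let $\bar v_R$ be the mean of $v$ on $B_{2R}\setminus B_R$ and let $\eta_R$ be a standard cut-off between $B_R$ and $B_{2R}$. Then $\eta_R(v-\bar v_R)\to v$ in $\mathcal D$ by the Poincar\'e inequality on annuli.

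For $P\in\cP$, the functional $\beta_P(v)=\int_{\partial\Sigma}v\,\partial_\nu P\ds$ vanishes on constants. By the trace and Poincar\'e inequalities,
\begin{equation}\label{eq:beta}
|\beta_P(v)|\le C\|\nabla v\|_{L^2(B_{r_0}\setminus\Sigma)}.
\end{equation}
We define $U_P\in\mathcal D$ as the Riesz representative of $\beta_P$, so that
\begin{equation}\label{eq:tau}
\tau(P):=\int_{\R^N\setminus\Sigma}|\nabla U_P|^2=\max_{v\in\mathcal D}\Big\{2\beta_P(v)-\int_{\R^N\setminus\Sigma}|\nabla v|^2\Big\}.
\end{equation}

Let $q_\e(u,v)=\int_{\Omega_\e}(\nabla u\cdot\nabla v-\mu uv)$. For $\varphi\in E$ and any extension $\tilde u\in H^1(\Omega)$ of $u$ we have
\begin{equation}\label{eq:q}
q_\e(\varphi,u)=-\int_{\Sigma_\e}(\nabla\varphi\cdot\nabla\tilde u-\mu\varphi\tilde u).
\end{equation}
The torsion function $U_\e^\varphi\in H^1(\Omega_\e)$ of \cite{FLO25} is defined by
\[
(U_\e^\varphi,u)_{H^1(\Omega_\e)}=q_\e(\varphi,u)\quad\text{for all }u\in H^1(\Omega_\e).
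\]
In the next lemma the eigenfunction may depend on $\e$ and may be unbounded as $\e\to0$.

\begin{lemma}\label{lem:blow}
Let $\varphi_\e\in E$ and $v_\e(y)=\varphi_\e(x_0+\e y)$. Suppose that $\nabla v_\e\to\nabla P$ and $\e v_\e\to\alpha$ uniformly on $\overline\Sigma$, where $P\in\cP$ and $\alpha\in\R$. Then
\[
\e^{2-N}\|U_\e^{\varphi_\e}\|^2_{H^1(\Omega_\e)}\to\tau(P),\qquad \e^{2-N}\|U_\e^{\varphi_\e}\|^2_{L^2(\Omega_\e)}\to0.
\]
\end{lemma}

\begin{proof}
Write $u^\e(y)=u(x_0+\e y)$ and $P_\e(x)=P((x-x_0)/\e)$. Let $G_\e\in H^1(\Omega_\e)$ represent the functional
\[
u\mapsto-\int_{\Sigma_\e}\nabla P_\e\cdot\nabla\tilde u=\e^{N-2}\beta_P(u^\e).
\]
By assumption, $\|\nabla\varphi_\e-\nabla P_\e\|_{L^2(\Sigma_\e)}=o(\e^{N/2-1})$ and $\|\varphi_\e\|_{L^2(\Sigma_\e)}=O(\e^{N/2-1})$. The H\"older and Sobolev inequalities give, for some $s>2$,
\[
\|\tilde u\|_{L^2(\Sigma_\e)}\le C|\Sigma_\e|^{\frac12-\frac1s}\|u\|_{H^1(\Omega_\e)}.
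\]
Hence \eqref{eq:q} yields $\|U_\e^{\varphi_\e}-G_\e\|_{H^1(\Omega_\e)}=o(\e^{N/2-1})$, and it suffices to prove the lemma for $G_\e$.

Set $s_\e=\e^{2-N}\|\nabla G_\e\|_{L^2}^2$, $t_\e=\e^{2-N}\|G_\e\|_{L^2}^2$ and $g_\e(y)=G_\e(x_0+\e y)$. For every $v\in\mathcal D$ with bounded support and small $\e$, the variational characterization of $G_\e$ gives
\[
s_\e+t_\e\ge2\beta_P(v)-\int_{\R^N\setminus\Sigma}(|\nabla v|^2+\e^2v^2).
\]
By density, $\liminf(s_\e+t_\e)\ge\tau(P)$.

On the other hand, $s_\e+t_\e=\beta_P(g_\e)\le C\sqrt{s_\e}$ by \eqref{eq:beta}, so $s_\e$ is bounded. Any sequence $\e\to0$ therefore has a subsequence along which $g_\e$, after subtraction of constants, converges weakly in every $H^1(B_R\setminus\overline\Sigma)$ to some $v\in\mathcal D$. Along it,
\[
\limsup(s_\e+2t_\e)=\limsup\big(2\beta_P(g_\e)-s_\e\big)\le2\beta_P(v)-\int_{\R^N\setminus\Sigma}|\nabla v|^2\le\tau(P).
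\]
The two bounds imply $t_\e\to0$ and $s_\e\to\tau(P)$.
\end{proof}

\section{Asymptotics of multiple eigenvalues}\label{sec:asy}

\noindent
Let $\{e_j\}$ be an $L^2(\Omega_\e)$-orthonormal basis of eigenfunctions associated with $\{\lambda_j^\e\}$. Let $I=\{n,\dots,n+m-1\}$, and let $\Pi_\e$ be the orthogonal projection onto the span of $\{e_j\}_{j\in I}$. On $E$ we define
\[
a_\e(\varphi,\psi)=q_\e(\Pi_\e\varphi,\Pi_\e\psi),\qquad b_\e(\varphi,\psi)=(\Pi_\e\varphi,\Pi_\e\psi)_{L^2(\Omega_\e)}.
\]

\begin{lemma}\label{lem:red}
As $\e\to0$, the form $b_\e$ converges to the scalar product of $E$. For small $\e$, the numbers $\lambda_j^\e-\lambda_n$, $j\in I$, are the eigenvalues of $a_\e$ with respect to $b_\e$. Moreover, with a constant independent of $\e$ and $\varphi\in E$,
\begin{equation}\label{eq:red}
-a_\e(\varphi,\varphi)=\int_{\Sigma_\e}(|\nabla\varphi|^2-\mu\varphi^2)+\|U_\e^\varphi\|^2_{H^1(\Omega_\e)}+O\big(\|U_\e^\varphi\|^2_{L^2(\Omega_\e)}\big).
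\end{equation}
\end{lemma}

\begin{proof}
Let $f_j=q_\e(\varphi,e_j)=(\lambda_j^\e-\lambda_n)(\varphi,e_j)_{L^2}$. Since $(U_\e^\varphi,e_j)_{L^2}=f_j/\lambda_j^\e$, we have
\[
\|U_\e^\varphi\|_{H^1}^2=\sum_j\frac{f_j^2}{\lambda_j^\e},\qquad \|U_\e^\varphi\|_{L^2}^2=\sum_j\frac{f_j^2}{(\lambda_j^\e)^2},\qquad q_\e(\varphi,\varphi)=a_\e(\varphi,\varphi)+\sum_{j\notin I}\frac{f_j^2}{\lambda_j^\e-\lambda_n}.
\]
By \eqref{eq:conv}, $|\lambda_j^\e-\lambda_n|\ge c\lambda_j^\e$ for all $j\notin I$ and small $\e$. Thus
\[
\Big|\frac1{\lambda_j^\e-\lambda_n}-\frac1{\lambda_j^\e}\Big|\le\frac C{(\lambda_j^\e)^2}\quad(j\notin I),\qquad \frac1{\lambda_j^\e}\le\frac C{(\lambda_j^\e)^2}\quad(j\in I).
\]
Together with \eqref{eq:q} for $\tilde u=\varphi$, this gives \eqref{eq:red}. In the same way $\|\varphi-\Pi_\e\varphi\|_{L^2(\Omega_\e)}\le C\|U_\e^\varphi\|_{L^2}$, which tends to zero by \eqref{eq:q}. This proves the convergence of $b_\e$. For small $\e$ the map $\Pi_\e$ is therefore an isomorphism of $E$ onto the span of $\{e_j\}_{j\in I}$, and the statement on the eigenvalues follows.
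\end{proof}

\begin{lemma}\label{lem:graded}
Let $E=V_1\oplus\dots\oplus V_K$ be an orthogonal decomposition, and let $\sD_\e$ act on $V_k$ as multiplication by $d_k(\e)>0$, where $d_{k+1}/d_k\to0$. Let $A_\e\to A$ be symmetric forms, with $A$ nondegenerate on each $V_{\le k}$, and let $b_\e$ be symmetric forms converging to the scalar product. Then the eigenvalues of $A_\e(\sD_\e\cdot,\sD_\e\cdot)$ with respect to $b_\e$ are $d_k^2(\sigma_{k,j}+o(1))$, where $\sigma_{k,j}$ are the eigenvalues of the Schur complement of $A$ on $V_k$.
\end{lemma}

\begin{proof}
We use matrices in an adapted orthonormal basis. Block Gaussian elimination gives $A_\e=L_\e S^\e L_\e^T$. Here $L_\e$ is block lower triangular with identity diagonal blocks and has a limit, while $S^\e$ is block diagonal and its blocks converge to the Schur complements of $A$. Hence
\[
\sD_\e A_\e\sD_\e=\tilde L_\e(\sD_\e S^\e\sD_\e)\tilde L_\e^T,\qquad \tilde L_\e=\sD_\e L_\e\sD_\e^{-1}\to\mathrm{Id}.
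\]
In the variable $\tilde L_\e^T\varphi$, the Rayleigh quotient of our problem equals that of $\sD_\e S^\e\sD_\e$ times a factor that tends to $1$ uniformly. By the min-max principle, the ordered eigenvalues of the two problems agree up to factors $1+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asy}]
Under the assumptions of Lemma \ref{lem:blow}, that lemma and \eqref{eq:red} give
\begin{equation}\label{eq:limit}
-\e^{2-N}a_\e(\varphi_\e,\varphi_\e)\to M(P,P)-\mu|\Sigma|\alpha^2.
\end{equation}
Fix $\varphi\in E$. The family $\varphi_\e=\e^{-1}\varphi$ satisfies those assumptions with $P=T_1^{x_0}\varphi$ and $\alpha=\varphi(x_0)$. By polarization, $-\e^{-N}a_\e\to\cL_{x_0}$, and (i) follows from Lemma \ref{lem:red}.

Now let $\sD_\e$ be multiplication by $\e^k$ on $V_k$. By Taylor's formula, $\varphi_\e=\sD_\e^{-1}\varphi$ satisfies the assumptions with $P=P_\varphi$ and $\alpha=\varphi(x_0)$. Hence
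\[
A_\e:=-\e^{2-N}a_\e(\sD_\e^{-1}\cdot,\sD_\e^{-1}\cdot)\to\cM_{x_0},
\]
and (ii) follows from Lemmas \ref{lem:red} and \ref{lem:graded}.
\end{proof}

\section{Dependence on the center and existence of a simple branch}\label{sec:one}

\begin{lemma}\label{lem:neg}
The set of $x\in\Omega$ at which $\cL_x$ has a negative eigenvalue is open and nonempty. At such a point the negative eigenvalue is simple, and $x$ is nondegenerate.
\end{lemma}

\begin{proof}
Let $\varphi\in E\setminus\{0\}$ and $p\ge2$. Since $\varphi$ is bounded, we can test its equation with $|\varphi|^p\varphi$ and obtain
\[
(p+1)\int_\Omega|\varphi|^p|\nabla\varphi|^2=\mu\int_\Omega|\varphi|^{p+2}.
\]
As $M(T_1^x\varphi,T_1^x\varphi)\le C|\nabla\varphi(x)|^2$, it follows that
\[
\int_\Omega|\varphi(x)|^p\,\cL_x(\varphi,\varphi)\,\mathrm dx\le\mu\Big(\frac C{p+1}-|\Sigma|\Big)\int_\Omega|\varphi|^{p+2}<0
\]
for large $p$. So the set is nonempty, and it is open by continuity.

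The form $\cL_x$ is nonnegative on $F_0(x)$, which has codimension at most one. Thus it has at most one negative eigenvalue, counted with multiplicity. If it has one, then $\cM_x$ takes a negative value on $V_1$. By \eqref{eq:inj}, $\cM_x$ is positive definite on the hyperplane $V_{\le k}\cap F_0(x)$ of $V_{\le k}$. Its signature on $V_{\le k}$ is therefore $(\dim V_{\le k}-1,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Let $L(x)$ be the matrix of $\cL_x$ in an orthonormal basis of $E$, and let $p_x$ be its characteristic polynomial. The function
\[
x\mapsto\operatorname{tr}\big(p_x'(L(x))^2\big)=\sum_{i=1}^m\prod_{j\ne i}(\ell_i(x)-\ell_j(x))^2
\]
is analytic in $\Omega$, and it is nonzero exactly where $L(x)$ has a simple eigenvalue. By Lemma \ref{lem:neg}, its zero set $\Gamma$ is thin. If $x_0\notin\Gamma$ and $\ell_i(x_0)$ is simple, then $\lambda_{n+i-1}^\e$ is simple for small $\e$, by Theorem \ref{thm:asy}(i) and \eqref{eq:conv}.
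\end{proof}

\begin{remark}\label{rem:ball}
The following is the Neumann version of the example in \cite{AGL}. Let $N\ge3$, $\Omega=\Sigma=B_1$ and $n=1$. Then $m=N$, and $E$ is spanned by functions $g(|x|)x_i$. For any $x_0$, a copy of $O(N-1)$ preserves $\Omega_\e$ and acts irreducibly on an $(N-1)$-dimensional subspace of $E$. The isomorphism $\Pi_\e$ commutes with this action. Hence, for all small $\e$, some branch has multiplicity at least $N-1=m-1\ge2$. So Theorem \ref{thm:one} is optimal, and Theorem \ref{thm:plane} fails in every dimension $N\ge3$.
\end{remark}

We call $x\in\Omega$ \emph{regular} if, for every $k\ge0$, the dimension of $F_k(x)$ is the smallest one attained in $\Omega$. This notion does not involve $\Sigma$. The dimensions of the $V_k$ are the same at all regular points, and from now on we ignore the indices $k$ for which $V_k=\{0\}$.

\begin{lemma}\label{lem:an}
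The points that are not regular form a thin set. Suppose that for each $k$ there is a regular nondegenerate point, possibly depending on $k$, at which $S_k$ has simple eigenvalues. Then there is a thin set outside of which every point is regular and nondegenerate, and all the $S_k$ have simple eigenvalues. At such points $\lambda_n$ splits completely.
\end{lemma}

\begin{proof}
Let $G_k(x)$ be the matrix of the form $\sum_{|\gamma|\le k}D^\gamma\varphi(x)D^\gamma\psi(x)$ in an orthonormal basis of $E$. It is analytic in $x$ and positive semidefinite, and its kernel is $F_k(x)$. Let $\varrho_k$ be its maximal rank, and fix $K\geq1$ with $\varrho_K=m$. Write
\[
\det(s\,\mathrm{Id}+G_k(x))=s^{m-\varrho_k}g_k(x,s).
\]
Then $g_k(x,0)\ne0$ exactly where the rank is $\varrho_k$. At those points the orthogonal projection onto $F_k(x)$ is $g_k(x,-G_k(x))/g_k(x,0)$. The regular points are thus the points where the nontrivial analytic function $\delta(x)=\prod_{k=0}^Kg_k(x,0)$ does not vanish.

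Let $\mathcal A$ be the ring of functions $g/\delta^l$, with $g$ analytic in $\Omega$ and $l\ge0$. The orthogonal projections $\pi_k$ onto $V_k$ have entries in $\mathcal A$. So does the matrix of $\cM_x$, because $P_\varphi=\sum_kT_k^x(\pi_k\varphi)$. With $\pi_{\le k}=\pi_1+\dots+\pi_k$, consider
\[
\Delta_k(x,s)=\det\big(\pi_{\le k}\cM_x\pi_{\le k}-s\pi_k+\mathrm{Id}-\pi_{\le k}\big).
\]
This is a polynomial in $s$ of formal degree $\dim V_k$, with coefficients in $\mathcal A$. Its value at $s=0$ is the determinant of $\cM_x$ on $V_{\le k}$. At a nondegenerate point it is a nonzero multiple of the characteristic polynomial of $S_k$. Let $\Theta_k\in\mathcal A$ be the product of $\Delta_k(x,0)$ and the discriminant of $\Delta_k(x,\cdot)$, the latter being $1$ if $\dim V_k=1$.

By assumption, no $\Theta_k$ vanishes identically. Since $\Omega$ is connected, for large $l$ the function $\delta^l\prod_k\Theta_k$ is a nontrivial analytic function on $\Omega$ that vanishes wherever $\delta$ does. Its zero set is the required thin set. Outside of it, the numbers $\sigma_{k,j}$ are nonzero, and they are distinct for each fixed $k$. The last claim then follows from Theorem \ref{thm:asy}(ii) and \eqref{eq:conv}.
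\end{proof}

\section{Splitting in planar domains}\label{sec:plane}

\noindent
In this section $N=2$ and we identify $\R^2$ with $\mathbb C$. Fix $x_*\in\partial\Omega$ and an open rectangle $R$, centered at $x_*$, in which $\Omega$ is the region above a Lipschitz graph that stays away from the horizontal sides. Then $\Omega\cap R$ is bounded by a quasicircle. Let $f$ be a conformal map of the upper half-plane $\HH$ onto $\Omega\cap R$ with $f(0)=x_*$. We use two classical facts. The map $f$ extends to a quasiconformal homeomorphism of the sphere \cite[Chapter 5]{Pom}, and the derivatives of a quasiconformal map are locally in $L^q$ for some $q>2$ \cite[Chapter 5]{AIM}.

Let $B$ be a disk centered at $0$ with $f(\overline{B\cap\HH})\subset R$. Let $\rho\in L^{q/2}(B)$ be the even extension of $\mu|f'|^2$ across the real axis. For $\varphi\in E$, let $\psi$ be the even extension of $\varphi\circ f$ to $B$. By conformal invariance of the Dirichlet integral and the Neumann condition, $\psi\in H^1(B)$ is a weak solution of
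\begin{equation}\label{eq:psi}
-\Delta\psi=\rho\psi\quad\text{in }B.
\end{equation}
Fix $1<p<\min\{q/2,2\}$. Then $\rho\psi\in L^p(B)$, so $\psi\in W^{2,p}_{\rm loc}(B)$. In particular $\psi$ is continuous, and $\nabla\psi\in L^{p^*}_{\rm loc}(B)$ with $p^*=2p/(2-p)>2$.

The next lemma is an instance of the similarity principle of Carleman, Bers and Vekua \cite{Vek}. We include the proof.

\begin{lemma}\label{lem:sim}
\begin{enumerate}
\item[(i)] If $\varphi\in E\setminus\{0\}$, then $\psi(z)=c\re z^\kappa+o(|z|^\kappa)$ as $z\to0$, for some integer $\kappa\ge0$ and some real $c\ne0$.
\item[(ii)] If $\varphi_1,\varphi_2\in E$ are linearly independent and $\psi_1$ has no zeros in a disk $B'\subset B$, then $\psi_2/\psi_1$ is of class $C^1$ in $B'$ and its critical points are isolated.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h\in W^{2,p}_{\rm loc}$ be a solution of \eqref{eq:psi} without zeros in some disk, and let $u=\psi/h$. Then $h\Delta u+2\nabla h\cdot\nabla u=0$. Hence $w=\partial_zu\in W^{1,p}_{\rm loc}$ satisfies $\partial_{\bar z}w=aw$ with $|a|\le|\nabla h/h|\in L^{p^*}_{\rm loc}$. On a relatively compact subdisk, the Cauchy transform $\omega$ of $a$ belongs to $W^{1,p^*}\subset C^0$ and solves $\partial_{\bar z}\omega=a$. By Weyl's lemma,
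\begin{equation}\label{eq:sim}
\partial_zu=e^{\omega}g\quad\text{with $g$ holomorphic}.
\end{equation}

For (ii), take $h=\psi_1$ and $\psi=\psi_2$. Then $g\not\equiv0$, since otherwise a nontrivial combination of $\varphi_1$ and $\varphi_2$ would vanish on an open set.

For (i), we may assume $\psi(0)=0$. Let $\mathsf G$ be the Dirichlet Green operator of a small disk centered at $0$. Since $\rho\in L^p$ with $p>1$, the map $h\mapsto1+\mathsf G(\rho h)$ is a contraction in the uniform norm, and its fixed point is a solution $h\ge1$ of \eqref{eq:psi}. Again $g\not\equiv0$, since otherwise $\psi$ would vanish near $0$. Integrating \eqref{eq:sim}, we find $\psi(z)=\re(cz^\kappa)+o(|z|^\kappa)$ for some $\kappa\ge1$ and some complex $c\ne0$. As $\psi$ is even, $c$ is real.
\end{proof}

We now show that the spaces $E_k(x)$ become strongly anisotropic near the boundary.

\begin{lemma}\label{lem:deg}
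There are points $x_t\in\Omega$, indexed by a sequence $t\to0^+$, with the following properties.
\begin{enumerate}
\item[(i)] $\dim F_k(x_t)=\max\{m-2k-1,0\}$ for every $k\ge0$. The points $x_t$ are regular.
\item[(ii)] If $k\ge1$ and $2k+1\le m$, there are $\eta_t,\eta_t'\in E_k(x_t)$ whose $L^2(\Omega)$-norms tend to $1$ and such that
\[
\frac{|T_k^{x_t}\eta_t'|}{|T_k^{x_t}\eta_t|}\to0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a real solution $v$ of $\Delta v+cv=0$ with $c$ constant, all derivatives of order at most $k$ at a point are determined by
\[
J_kv=(v,\partial_zv,\dots,\partial_z^kv)\in\R\times\mathbb C^k\cong\R^{2k+1}
\]
evaluated at that point, because $4\partial_z\partial_{\bar z}v=-cv$. Hence $\dim F_k(x)\ge m-2k-1$ for every $x$, and the second assertion in (i) follows from the first.

\smallskip\noindent\textbf{Step 1: a basis.}
By Lemma \ref{lem:sim}(i), the eigenfunctions with exponent greater than $\kappa$, together with $0$, form a subspace of codimension at most one in the space of those with exponent at least $\kappa$. So $E$ has an orthonormal basis $\varphi_1,\dots,\varphi_m$ with exponents $\kappa_1<\dots<\kappa_m$. For some $c_j\ne0$,
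\begin{equation}\label{eq:hom}
t^{-\kappa_j}\psi_j(tz)\to c_j\re z^{\kappa_j}\quad\text{locally uniformly as }t\to0^+.
\end{equation}

\smallskip\noindent\textbf{Step 2: a base point.}
We claim that every $z_0\in\HH$ close enough to $1$ has the following property for all $k=0,\dots,m$:
\begin{equation}\label{eq:z0}
J_k\text{ at $z_0$ is injective on }\operatorname{span}\{\re z^{\kappa_j}:j\le d_k\},\qquad d_k=\min\{m,2k+1\}.
\end{equation}
Otherwise there are a fixed $k$, points $z_l\to1$ in $\HH$, and real polynomials $Q_l$ of unit norm in the span of $\{z^{\kappa_j}\}_{j\le d_k}$ such that $J_k(\re Q_l)=0$ at $z_l$. Then $\re Q_l(z_l)=0$, and $Q_l'$ has zeros of order at least $k$ at both $z_l$ and $\bar z_l$. A limit $Q=\sum_{j\le d_k}\alpha_jz^{\kappa_j}\ne0$ of the $Q_l$ therefore has a zero of order at least $2k+1\ge d_k$ at $1$. Applying the powers of $z\frac{d}{dz}$ we get $\sum_j\alpha_j\kappa_j^i=0$ for $0\le i<d_k$. This Vandermonde system forces $Q=0$, a contradiction. We fix $z_0$ satisfying \eqref{eq:z0}.

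\smallskip\noindent\textbf{Step 3: blow-up.}
Let
\[
x_t=f(tz_0),\qquad r_t=t|f'(tz_0)|,\qquad g_t(z)=\frac{f(tz)-x_t}{r_t}.
\]
The maps $g_t$ are univalent in $\HH$, with $g_t(z_0)=0$ and $|g_t'(z_0)|=1$. By Koebe's theorems, their images contain a fixed disk centered at $0$, and along a sequence $t\to0$ they converge locally uniformly to a univalent map $g$. Since $x_t\to x_*$, the first fact implies $r_t\to0$. The second gives $g_t^{-1}\to g^{-1}$ uniformly near $0$. By \eqref{eq:hom},
\[
v_j^t(y):=t^{-\kappa_j}\varphi_j(x_t+r_ty)=t^{-\kappa_j}\psi_j(t\,g_t^{-1}(y))\ \to\ u_j(y):=c_j\re\big(g^{-1}(y)^{\kappa_j}\big)
\]
uniformly near $y=0$. As $\Delta v_j^t+\mu r_t^2v_j^t=0$, all derivatives converge as well.

From now on $J_k$ is evaluated at $y=0$. Vanishing orders are invariant under $g$. So by \eqref{eq:z0}, the vectors $J_ku_1,\dots,J_ku_{d_k}$ are linearly independent. For small $t$ the same holds for $J_kv_1^t,\dots,J_kv_{d_k}^t$, which proves (i).

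\smallskip\noindent\textbf{Step 4: proof of (ii).}
If $2k+1\le m$ and $j>2k+1$, there are unique coefficients $c_{ij}^{k,t}$ such that
\[
J_k\Big(v_j^t-\sum_{i\le2k+1}c_{ij}^{k,t}v_i^t\Big)=0,
\]
and they have limits $c_{ij}^k$ as $t\to0$. The functions
\[
\chi_j^{k,t}=\varphi_j-\sum_{i\le2k+1}c_{ij}^{k,t}\,t^{\kappa_j-\kappa_i}\varphi_i,\qquad j>2k+1,
\]
form a basis of $F_k(x_t)$, and $\chi_j^{k,t}\to\varphi_j$ in $E$.

Now let $k\ge1$, $2k+1\le m$ and $j\in\{2k,2k+1\}$. Let $\eta_{j,t}$ be the orthogonal projection of $\chi_j^{k-1,t}\in F_{k-1}(x_t)$ onto $E_k(x_t)$. The space $F_k(x_t)$ converges to the span of $\{\varphi_i\}_{i>2k+1}$, which is orthogonal to $\varphi_j$. Hence $\eta_{j,t}\to\varphi_j$. Since $\eta_{j,t}-\chi_j^{k-1,t}\in F_k(x_t)$, we also have
\[
T_k^{x_t}\eta_{j,t}=T_k^{x_t}\chi_j^{k-1,t}=t^{\kappa_j}r_t^{-k}(Q_j+o(1)),
\]
where $Q_j$ is the Taylor term of degree $k$ at $0$ of $u_j-\sum_{i\le2k-1}c_{ij}^{k-1}u_i$. This function is annihilated by $J_{k-1}$ but, by Step 3, not by $J_k$. Thus $Q_j\ne0$. We take $\eta_t=\eta_{2k,t}$ and $\eta_t'=\eta_{2k+1,t}$. The ratio in (ii) is then $O(t^{\kappa_{2k+1}-\kappa_{2k}})$.
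\end{proof}

The form $S_1$ is indefinite and needs a separate argument.

\begin{lemma}\label{lem:first}
The two largest eigenvalues of $\cL_x$ satisfy $\ell_1(x)>\ell_2(x)$ on a nonempty open subset of $\Omega$.
\end{lemma}

\begin{proof}
Let $\varphi_1,\dots,\varphi_m$ be an orthonormal basis of $E$, and let $\Psi=(\psi_1,\dots,\psi_m)$ and $u=\psi_2/\psi_1$. By Lemma \ref{lem:sim}(i), $\psi_1$ does not vanish at small real points other than $0$. By Lemma \ref{lem:sim}(ii), there is a disk $B'\Subset B$ centered on the real axis in which $u$ is bounded and $|\psi_1|,|\nabla u|\ge c>0$.

Let $z\in B'\cap\HH$ and $x=f(z)$. The eigenfunction $\chi=\varphi_2-u(z)\varphi_1$ has bounded norm and satisfies
\[
\chi(x)=0,\qquad |\nabla\chi(x)|=\frac{|\psi_1(z)|\,|\nabla u(z)|}{|f'(z)|}.
\]
Hence $\ell_1(x)\ge c'|f'(z)|^{-2}$, with $c'>0$ independent of $z$.

Let $\partial_1,\partial_2$ be the derivatives with respect to $\re z$ and $\im z$. The condition $\partial_1(\varphi\circ f)(z)=0$ defines a subspace of $E$ of codimension at most one, on which
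\[
\cL_x(\varphi,\varphi)\le C|\nabla\varphi(x)|^2\le C\,\frac{|\partial_2\Psi(z)|^2}{|f'(z)|^2}\,\|\varphi\|^2_{L^2(\Omega)}.
\]
By the min-max principle, $\ell_2(x)\le C'|\partial_2\Psi(z)|^2\,\ell_1(x)$. Finally, $\partial_2\Psi\in W^{1,p}(B')$ is odd, so its trace on the real axis is zero. Therefore $|\partial_2\Psi|$ has infimum $0$ in $B'\cap\HH$. Thus $\ell_2<\ell_1$ at some point, and by continuity near that point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
For $m=2$ the statement follows from Theorem \ref{thm:one}. Let $m\ge3$. By Lemma \ref{lem:deg}(i), at every regular point $x$ we have $\dim V_1=3$, while for $k\ge2$
\[
\dim V_k=2\ \text{ if }2k+1\le m,\qquad \dim V_k=1\ \text{ if }2k=m,
\]
and there are no other blocks. We verify the hypothesis of Lemma \ref{lem:an}.

The map \eqref{eq:inj} sends $V_1$ onto $\R\times\cP_1$. Hence $S_1$ has two positive eigenvalues, which are $\ell_1(x)$ and $\ell_2(x)$, and one negative eigenvalue. By Lemma \ref{lem:neg}, every regular point is nondegenerate. Since regular points are dense, Lemma \ref{lem:first} provides one at which $S_1$ has simple eigenvalues.

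Let $k\ge2$ and $2k\le m$. Then $\dim V_{<k}=2k-1$, so \eqref{eq:inj} sends $V_{<k}$ onto $\R\times\cP_{<k}$. Consequently, for $\varphi\in V_k$,
\[
S_k(\varphi,\varphi)=\min_{Q\in\cP_{<k}}M(T_k^x\varphi+Q,T_k^x\varphi+Q).
\]
The right-hand side is a positive definite quadratic form in $T_k^x\varphi\in\cP_k$ that does not depend on $x$. Thus
\begin{equation}\label{eq:comp}
c\,|T_k^x\varphi|^2\le S_k(\varphi,\varphi)\le C\,|T_k^x\varphi|^2
\end{equation}
with positive constants independent of the regular point $x$. If $\dim V_k=1$, there is nothing more to check. If $\dim V_k=2$, then \eqref{eq:comp} and Lemma \ref{lem:deg}(ii) show that, at $x_t$, the ratio of the Rayleigh quotients of $S_k$ at $\eta_t'$ and $\eta_t$ tends to $0$. So the two eigenvalues of $S_k$ at $x_t$ are distinct for small $t$.

Lemma \ref{lem:an} now gives complete splitting outside a thin set. The expansions follow from Theorem \ref{thm:asy}(ii), since $S_1$ has signature $(2,1)$ and $S_k$ is positive definite for $k\ge2$.
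\end{proof}

\section{Splitting for generic shapes}\label{sec:shape}

\noindent
In this section $\Sigma$ is of class $C^\infty$. For $P\in\cP$ we put $w_P=P-U_P$. This function is harmonic in $\R^N\setminus\overline\Sigma$ and smooth up to $\partial\Sigma$, where its gradient is tangential. We first derive the Hadamard formula for $M$.

\begin{lemma}\label{lem:had}
For $P,Q\in\cP$, the number $M(P,Q)$ associated with $\Sigma^X$ depends continuously on $X\in\mathcal U$. If $Y\in C_c^\infty(B_{r_0};\R^N)$, the number associated with $\Sigma^{sY}$ is smooth in $s$ near $0$, and
\[
\frac{d}{ds}\Big|_{s=0}M(P,Q)=-\int_{\partial\Sigma}(\nabla w_P\cdot\nabla w_Q)\,Y\cdot\nu\ds.
\]
\end{lemma}

\begin{proof}
By polarization we may take $P=Q$. Write $B=B_{r_0}$. Substituting $v=P-w$ in \eqref{eq:tau} and using Green's formula in $B\setminus\overline\Sigma$, we get
\[
-M(P,P)=\min_{w\in P+\mathcal D}\Big\{\int_{B\setminus\Sigma}|\nabla w|^2+\int_{\R^N\setminus B}|\nabla(P-w)|^2+2\int_{\partial B}(P-w)\,\partial_rP\ds\Big\}-\int_B|\nabla P|^2,
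\]
and the minimizer is $w_P$. Apply this formula to $\Sigma^X$ and change variables by $\Phi=\mathrm{id}+X$, which is the identity outside $B$. Only the first integral is affected. It becomes $\int_{B\setminus\Sigma}A_X\nabla w\cdot\nabla w$, with $A_X=\det(D\Phi)\,(D\Phi)^{-1}(D\Phi)^{-T}$. We are now minimizing a coercive quadratic functional on a fixed space, so the minimum depends smoothly on $A_X\in L^\infty$. With $w=w_P$, its derivative along $X=sY$ at $s=0$ is
\[
\int_{B\setminus\Sigma}\big(|\nabla w|^2\dv Y-2\,DY\nabla w\cdot\nabla w\big)=\int_{B\setminus\Sigma}\dv\big(|\nabla w|^2Y-2(Y\cdot\nabla w)\nabla w\big)=\int_{\partial\Sigma}|\nabla w|^2\,Y\cdot\nu\ds.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
Let $\mathcal G$ be the set of $X\in\mathcal U$ such that, for the hole $\Sigma^X$, there is a regular nondegenerate point at which all the $S_k$ have simple eigenvalues. The spaces $V_k$ and the polynomials $P_\varphi$ do not depend on the hole, so $\mathcal G$ is open by Lemma \ref{lem:had}. By Lemma \ref{lem:an}, it remains to prove that $\mathcal G$ is dense.

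Let $X_0\in\mathcal U$. By Lemma \ref{lem:neg}, there is a regular point $x$ at which the form $\cL_x$ of $\Sigma^{X_0}$ has a negative eigenvalue. This persists for all $X$ in any small open neighborhood $\mathcal O$ of $X_0$, so $x$ is nondegenerate for those $X$. Choose $X\in\mathcal O$ maximizing the sum over $k$ of the number of distinct eigenvalues of $S_k$ at $x$. We claim that $X\in\mathcal G$. To simplify the notation, we write $\Sigma$ for $\Sigma^X$.

Suppose that some $S_k$ has an eigenspace $Z$ with $\dim Z\ge2$. Let $Y\in C_c^\infty(B_{r_0};\R^N)$. For small $s$, the hole $(\mathrm{id}+sY)(\Sigma)$ corresponds to an element of $\mathcal O$. Distinct eigenvalues remain distinct for small $s$, so by maximality no eigenvalue of $S_k$ can split. By first order perturbation theory for symmetric matrices, the derivative $S_k'$ at $s=0$, restricted to $Z$, is a multiple of the scalar product.

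The derivative of $\hat\varphi$ lies in $V_{<k}$, which is $\cM_x$-orthogonal to $\hat\psi$. Hence $S_k'(\varphi,\psi)=\cM_x'(\hat\varphi,\hat\psi)$. Since the derivative of the volume is $-\int_{\partial\Sigma}Y\cdot\nu\ds$, Lemma \ref{lem:had} gives
\[
S_k'(\varphi,\psi)=-\int_{\partial\Sigma}\big(\nabla w_{P_{\hat\varphi}}\cdot\nabla w_{P_{\hat\psi}}-\mu\,\hat\varphi(x)\hat\psi(x)\big)\,Y\cdot\nu\ds.
\]
Choose orthonormal $\varphi,\psi\in Z$ with $\hat\psi(x)=0$, and put $w_1=w_{P_{\hat\varphi}}$ and $w_2=w_{P_{\hat\psi}}$. As $Y$ is arbitrary, we obtain
\begin{equation}\label{eq:conf}
\nabla w_1\cdot\nabla w_2=0,\qquad |\nabla w_1|^2=|\nabla w_2|^2+\mu\,\hat\varphi(x)^2\qquad\text{on }\partial\Sigma.
\end{equation}

Assume that $w_2$ is not constant on some component of $\partial\Sigma$. By Sard's theorem, its restriction to that component has a nonempty compact level set on which $\nabla w_2\ne0$. At a maximum point of $w_1$ on this level set, $\nabla w_1$ is a multiple of $\nabla w_2$, because both gradients are tangential to $\partial\Sigma$. The first identity in \eqref{eq:conf} gives $\nabla w_1=0$ at that point, which contradicts the second.

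Thus $w_2$ is locally constant on $\partial\Sigma$ and has zero normal derivative there. By unique continuation, it is constant in the connected set $\R^N\setminus\overline\Sigma$. Then $\nabla P_{\hat\psi}=\nabla U_{P_{\hat\psi}}$ is square integrable in that set, so $P_{\hat\psi}=0$. Since also $\hat\psi(x)=0$, \eqref{eq:inj} yields $\hat\psi=0$. This is impossible, because the component of $\hat\psi$ in $V_k$ is $\psi\ne0$.
\end{proof}

\appendix
\section{The Dirichlet Setting}\label{sec:dir}

\noindent
The boundary argument of Section \ref{sec:plane} also answers the question of \cite{AGL} for every planar Lipschitz domain.

\begin{theorem}
Let $\Omega\subset\R^2$ be a bounded connected open Lipschitz set, and let $\Sigma$ satisfy \eqref{eq:adm}. Let $\lambda$ be a Dirichlet eigenvalue of $-\Delta$ in $\Omega$, of multiplicity $m$. There is a thin set $\Gamma$ such that, for every $x_0\in\Omega\setminus\Gamma$, the $m$ Dirichlet eigenvalues of $\Omega_\e$ that converge to $\lambda$ are simple for all sufficiently small $\e$.
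\end{theorem}

\begin{proof}
Now $E$ is the eigenspace of $\lambda$, and $F_k$ and $E_k$ are defined as before. The blocks are $E_0,E_1,E_2,\dots$. We set $P_\varphi=0$ on $E_0$ and $P_\varphi=T_k^x\varphi$ on $E_k$ for $k\ge1$. The Dirichlet analogue of \eqref{eq:conv} holds by \cite{RT}. Steps 1 and 2 recover the asymptotics of \cite{ALM26} under our assumptions on $\Omega$ and $\Sigma$.

\smallskip\noindent\textbf{Step 1: reduction.}
For $\varphi\in E$, let $U=U_\e^\varphi$ minimize the Dirichlet integral among the functions of $H_0^1(\Omega)$ that equal $\varphi$ in $\Sigma_\e$. Then $\|\nabla U\|_{L^2}\to0$, because a point has zero capacity. Moreover $\|U\|_{L^2}=o(\|\nabla U\|_{L^2})$ uniformly in $\varphi$. Indeed, any weak limit of $U/\|\nabla U\|_{L^2}$ in $H_0^1(\Omega)$ is harmonic in $\Omega\setminus\{x_0\}$, hence zero, and the embedding in $L^2$ is compact.

Let $q(u,v)=\int_\Omega(\nabla u\cdot\nabla v-\lambda uv)$ and $\phi=\varphi-U\in H_0^1(\Omega_\e)$. Then
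\[
q(\phi,\phi)=q(U,U),\qquad q(\phi,u)=\lambda(U,u)_{L^2}\quad\text{for }u\in H_0^1(\Omega_\e).
\]
Let $\Pi_\e$ be the spectral projection associated with the $m$ branches. Expanding in eigenfunctions as in Lemma \ref{lem:red}, we find $\|\phi-\Pi_\e\phi\|_{L^2}\le C\|U\|_{L^2}$ and
\[
a_\e(\varphi,\varphi):=q(\Pi_\e\phi,\Pi_\e\phi)=\|\nabla U\|_{L^2}^2+O(\|U\|_{L^2}^2)=(1+o(1))\|\nabla U\|_{L^2}^2.
\]
The differences between the branches and $\lambda$ are the eigenvalues of $a_\e$ with respect to $b_\e(\varphi,\varphi)=\|\Pi_\e\phi\|_{L^2}^2$, and $b_\e$ converges to the scalar product of $E$.

\smallskip\noindent\textbf{Step 2: the limit form.}
Let $\sD_\e$ be multiplication by $|\log\e|^{-1/2}$ on $E_0$ and by $\e^k$ on $E_k$, $k\ge1$. For $\varphi\in E$, put $\varphi_\e=\sD_\e^{-1}\varphi$ and $\alpha_\e=|\log\e|^{1/2}\varphi(x_0)$. Then
\[
\varphi_\e(x_0+\e y)=\alpha_\e+P_\varphi(y)+o(1)\quad\text{in }C^1_{\rm loc}.
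\]
Let $\mathcal C(P)$ be the least value of $\int_{\R^2}|\nabla v|^2$ among the functions $v\in H^1_{\rm loc}(\R^2)$ equal to $P$ in $\Sigma$. This is a positive definite quadratic form on $\cP$. We claim that
\begin{equation}\label{eq:dirlim}
\|\nabla U_\e^{\varphi_\e}\|_{L^2}^2\to\cM_{x_0}^D(\varphi,\varphi):=2\pi\varphi(x_0)^2+\mathcal C(P_\varphi).
\end{equation}

For the upper bound, take an almost optimal $v$ that equals a constant $c$ outside some $B_R$, $R>r_0$; the cut-off of Section \ref{sec:prel} provides one. In $B_{R\e}(x_0)$ use $\alpha_\e+v((x-x_0)/\e)$, corrected near $\Sigma_\e$ by a term of energy $o(1)$. Outside, interpolate logarithmically between $\alpha_\e+c$ and $0$ up to a fixed radius $d<\operatorname{dist}(x_0,\partial\Omega)$. This outer part has energy $2\pi(\alpha_\e+c)^2/\log(d/(R\e))$, which tends to $2\pi\varphi(x_0)^2$.

For the lower bound, extend $U_\e^{\varphi_\e}$ by zero. By the upper bound and the Poincar\'e inequality, $U_\e^{\varphi_\e}(x_0+\e y)-\alpha_\e$ is bounded in $H^1(B_R)$ for each $R$. Along a subsequence it converges weakly in $H^1_{\rm loc}$ to some $v$ equal to $P_\varphi$ in $\Sigma$. The energy inside $B_{R\e}(x_0)$ is then at least $\int_{B_R}|\nabla v|^2+o(1)$. The mean on $\partial B_{R\e}(x_0)$ is $\alpha_\e+O(1)$, so the energy outside is at least
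\[
\frac{2\pi(\alpha_\e+O(1))^2}{\log(\operatorname{diam}\Omega/(R\e))}=2\pi\varphi(x_0)^2+o(1).
\]
Letting $R\to\infty$ proves \eqref{eq:dirlim}.

The form $\cM_{x_0}^D$ is positive definite. Let $S_k$, $k\ge0$, be its Schur complements on the $E_k$. By Lemma \ref{lem:graded}, the branches are simple for small $\e$ whenever every $S_k$ has simple eigenvalues. The proof of Lemma \ref{lem:an} applies to $\cM^D_x$ and the blocks $E_k$ without change. It therefore suffices to find, for each $k$, a regular point at which $S_k$ has simple eigenvalues.

\smallskip\noindent\textbf{Step 3: boundary analysis.}
Let $\psi$ now be the odd extension of $\varphi\circ f$. It solves \eqref{eq:psi} with $\lambda$ in place of $\mu$, and the proof of Lemma \ref{lem:sim}(i) gives $\psi(z)=c\im z^\kappa+o(|z|^\kappa)$ with $\kappa\ge1$ and $c\ne0$. In the proof of Lemma \ref{lem:deg} we replace $\re$ by $\im$, and only Step 2 of that proof needs a new argument.

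If $J_k(\im Q_l)=0$ at $z_l$, then $Q_l(z_l)$ is real, and $Q_l-Q_l(z_l)$ has zeros of order at least $k+1$ at both $z_l$ and $\bar z_l$. In the limit, $Q'$ has a zero of order at least $2k+1$ at $1$. But $Q'$ is a nonzero combination of at most $2k+1$ monomials, so the same Vandermonde argument gives a contradiction.

Hence Lemma \ref{lem:deg} holds for the Dirichlet problem. At regular points, $\dim E_0=1$ and $\dim E_k\le2$. Whenever $E_k\ne\{0\}$, the map $\varphi\mapsto(\varphi(x),P_\varphi)$ sends $E_0\oplus\dots\oplus E_{k-1}$ onto $\R\times\cP_{<k}$, so \eqref{eq:comp} holds for every $k\ge1$. As in the proof of Theorem \ref{thm:plane}, each two-dimensional $S_k$ has distinct eigenvalues at $x_t$ for small $t$.
\end{proof}

\end{document}
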